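\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mod}{\mathrm{Mod}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{GeoS}{Geometric Statement}
\newtheorem*{ComS}{Combinatorial Statement}
\newtheorem*{HomS}{Homological Statement}
\newtheorem*{ExS}{Existence Statement}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Least expansion factors in the Torelli group and the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a pseudo-Anosov element of the Johnson kernel of a closed surface has expansion factor at least $7+4\sqrt3\approx13.93$, in every genus. The previous bound was $2$. We also improve the lower bound for the Torelli group in every genus, and the upper bound in every genus other than $2$ and $4$. This narrows, but does not close, the gaps in a question of Farb, Leininger and Margalit. No computer is needed.
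\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\ge2$. A pseudo-Anosov element $f$ of the mapping class group $\Mod(S_g)$ has an expansion factor $\lambda(f)>1$. For a subgroup $G$, let $L(G)$ be the least value of $\log\lambda(f)$ over the pseudo-Anosov elements of $G$. Penner~\cite{Pe} proved that $L(\Mod(S_g))$ is of order $1/g$.

Homological constraints prevent this decay. Let $\I_g$ be the Torelli group, that is, the kernel of the action on $H_1(S_g;\Z)$. Let $\K_g<\I_g$ be the Johnson kernel, which is generated by the Dehn twists about separating curves. Farb, Leininger and Margalit~\cite{FLM} proved that for all $g\ge2$
\[
0.197<L(\I_g)<4.127,\qquad 0.693<L(\K_g)<4.127 .
\]
They asked for the infimum and the supremum of these sequences, and whether they converge~\cite[Question~1.3]{FLM}; see also~\cite[\S7.3]{Fa}. For $g\ge3$, the work of Lanier and Margalit~\cite{LM} raises the first lower bound to $\log\sqrt2>0.346$. Malestein and Putman~\cite{MP} give lower bounds for the deeper terms of the Johnson filtration. We know of no other published improvement.

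Our main result concerns the Johnson kernel.

\begin{ThmA}
For any $g\ge2$, every pseudo-Anosov element $f\in\K_g$ satisfies $\lambda(f)\ge7+4\sqrt3$. In particular $L(\K_g)>2.633$.
\end{ThmA}

The ratio between the upper and lower bounds for $L(\K_g)$ thus drops from almost $6$ to less than $1.57$. Since $\I_2=\K_2$, Theorem~A also applies to the Torelli group in genus two. In general we obtain the following.

\begin{ThmB}
For any $g\ge2$ and every pseudo-Anosov element $f\in\I_g$, the number $\lambda(f)$ is at least the largest root $3.1109\ldots$ of
\[
(X+1)^2(X^2+1)^2-64X^3 .
\]
In particular $L(\I_g)>1.134$.
\end{ThmB}

In the other direction, the examples of~\cite{FLM} have expansion factor $31+8\sqrt{15}\approx61.98$. We construct smaller ones.

\begin{ThmC}
The group $\I_3$ contains a pseudo-Anosov element with expansion factor $9+4\sqrt5\approx17.94$. For any $g\ge5$, the group $\I_g$ contains one with expansion factor less than $26+8\sqrt5\approx43.89$.
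\end{ThmC}

For the question of~\cite{FLM}, these results give
\begin{gather*}
2.633<\inf_g L(\K_g)\le\sup_g L(\K_g)<4.127,\\
1.134<\inf_g L(\I_g)<2.888,\qquad \limsup_{g\to\infty}L(\I_g)<3.782 .
\end{gather*}
They are not a complete answer. We do not determine any of these numbers, we do not prove convergence, and we do not claim that the constants are optimal.

The plan of the lower bounds, a surgery between a shortest curve and its image, is that of~\cite{FLM}, and so are the estimates on intersection numbers. Two things change. We measure a curve by the product of its intersection numbers with the two invariant laminations, which is unchanged by $f$. We also extract four disjointly supported loops from the surgery instead of one. For this we use the integer-valued function attached to a pair of homologous curves, a standard tool (see for instance~\cite{Ha}). The upper bounds rely on Thurston's construction~\cite{Th} in a hyperelliptic cover, as in~\cite{FLM}. There the involution preserves each of the two multicurves; here it exchanges them.

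\section{Overall strategy}

The lower bounds combine three statements, of geometric, combinatorial and homological nature. The upper bounds are independent of them.

Fix a hyperbolic metric on $S=S_g$. A \emph{curve} is an essential simple closed curve, which we represent by its geodesic. If $c\neq c'$ are curves that meet, we view $c\cup c'$ as a four-valent graph. A family of loops in this graph is \emph{edge-disjoint} if each edge is traversed at most once by the whole family.

\subsection{Geometric part}
Let $f$ be pseudo-Anosov with expansion factor $\lambda$. For a homotopically nontrivial loop $\gamma$, let $x(\gamma)$ and $y(\gamma)$ be its intersection numbers with the two invariant measured laminations of $f$. We label them so that
\[
x(f(\gamma))=\lambda\,x(\gamma),\qquad y(f(\gamma))=\lambda^{-1}y(\gamma).
\]
Set
\[
m(\gamma)=\sqrt{x(\gamma)y(\gamma)},\qquad m_0=\inf_{c\text{ a curve}}m(c),\qquad \ell_n=\lambda^{n/2}+\lambda^{-n/2}.
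\]
Note that $2<\ell_1<\ell_2$. In Section~\ref{sec:geo} we prove:

\begin{GeoS}\leavevmode
\begin{enumerate}
\item We have $m_0>0$, and $m(\gamma)\ge m_0$ for every nontrivial loop $\gamma$, simple or not.
\item Let $c$ be a curve and $n\ge1$. If $\gamma_1,\dots,\gamma_k$ are edge-disjoint nontrivial loops in $c\cup f^n(c)$, then
\[
m(\gamma_1)+\dots+m(\gamma_k)\le\ell_n\,m(c).
\]
\end{enumerate}
\end{GeoS}

\subsection{Combinatorial part}
To use this inequality we need many loops. In Section~\ref{sec:comb} we prove:

\begin{ComS}
Let $c\ne c'$ be oriented curves with the same homology class, possibly zero.
\begin{enumerate}
\item If $i(c,c')\ge4$, then $c\cup c'$ contains four edge-disjoint nontrivial loops.
\item If $i(c,c')=2$, then $c\cup c'$ contains two edge-disjoint loops that are simple, essential and separating.
\end{enumerate}
\end{ComS}

\subsection{Homological part}
Homologous curves have even intersection number. The following facts are due to Farb, Leininger and Margalit.

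\begin{HomS}[\cite{FLM}]
Let $f\in\I_g$ be pseudo-Anosov and let $c$ be a curve.
\begin{enumerate}
\item If $c$ is separating, then $i(c,f(c))\ge4$.
\item If $c$ is nonseparating, then $i(c,f^j(c))\ge2$ for $j=1$ or $j=2$.
\item If $f\in\K_g$, then $i(c,f(c))\ge4$.
\end{enumerate}
\end{HomS}

The first two items are~\cite[Proposition~1.4]{FLM}. The third is behind their bound for $\K_g$. As Theorem~A depends on it, we include a proof in Section~\ref{sec:johnson}.

\subsection{Examples}
Let $\mu=(1+\sqrt5)/2$. In Section~\ref{sec:examples} we prove:

\begin{ExS}
For $g=3$ and for any $g\ge5$, there is a pseudo-Anosov element of $\I_g$ whose expansion factor satisfies $\lambda+\lambda^{-1}=2+\rho^2$, where $\rho=4$ if $g=3$, and $\rho\le4\mu$ if $g\ge5$.
\end{ExS}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem A]
Let $c$ be any curve. The curves $c$ and $f(c)$ are homologous and meet at least four times, so their union contains four edge-disjoint nontrivial loops. The Geometric Statement gives $\ell_1m(c)\ge4m_0$. Taking the infimum over $c$ and dividing by $m_0$, we get $\ell_1\ge4$. Hence $\lambda+\lambda^{-1}\ge14$, that is, $\lambda\ge7+4\sqrt3$.
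\end{proof}

\begin{proof}[Proof of Theorem B]
The previous argument applies to any separating curve $d$, and gives
\begin{equation}\label{eq:sep}
m(d)\ge4m_0/\ell_1 .
\end{equation}
We claim that $\ell_1\ell_2\,m(c)\ge8m_0$ for every curve $c$. If $c$ is separating, this follows from \eqref{eq:sep} and $\ell_2>2$. Otherwise choose $j\in\{1,2\}$ with $i(c,f^j(c))\ge2$.
\begin{itemize}
\item If $i(c,f^j(c))\ge4$, then $\ell_2m(c)\ge\ell_jm(c)\ge4m_0$. The claim follows since $\ell_1>2$.
\item If $i(c,f^j(c))=2$, then $c\cup f^j(c)$ contains two edge-disjoint separating curves. By \eqref{eq:sep}, $\ell_2m(c)\ge\ell_jm(c)\ge8m_0/\ell_1$.
\end{itemize}
Taking the infimum over $c$ gives $\ell_1\ell_2\ge8$. The product $\ell_1\ell_2$ is increasing in $\lambda>1$, and its square is $(\lambda+1)^2(\lambda^2+1)^2/\lambda^3$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
In genus $3$ the Existence Statement gives $\lambda+\lambda^{-1}=18$, so $\lambda=9+4\sqrt5$. For $g\ge5$ it gives $\lambda<2+16\mu^2=26+8\sqrt5$.
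\end{proof}

\section{An inequality for surgeries}\label{sec:geo}

We realize the two invariant laminations of $f$ geodesically. They have no closed leaves, so every closed geodesic is transverse to both. For a path $\alpha$ made of arcs of closed geodesics, let $X(\alpha)$ and $Y(\alpha)$ be its two transverse measures. These are additive under concatenation. If $\alpha$ is a nontrivial loop, then $x(\alpha)\le X(\alpha)$ and $y(\alpha)\le Y(\alpha)$, with equalities when $\alpha$ is a closed geodesic.

\begin{Lemma}\label{lem:inf}
We have $m_0>0$, and $m(\gamma)\ge m_0$ for every nontrivial loop $\gamma$.
\end{Lemma}

\begin{proof}
In the flat metric of $f$, the geodesic representative of $\gamma$ has length at most $x(\gamma)+y(\gamma)$. Hence $x+y\ge\varepsilon$ on nontrivial loops, where $\varepsilon>0$ is the flat systole. Applying $f$ preserves $m$ and multiplies $x/y$ by $\lambda^2$. So we may assume that $\lambda^{-1}\le x(\gamma)/y(\gamma)\le\lambda$, and then
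\[
\varepsilon\le x(\gamma)+y(\gamma)\le\ell_1m(\gamma).
\]
Thus $m_0\ge\varepsilon/\ell_1>0$.

Now represent $\gamma$ by its hyperbolic geodesic. It contains a subarc $\alpha$ that closes up to a simple loop. This loop is geodesic except possibly at one point, so it is essential. We have $x(\alpha)\le X(\alpha)\le x(\gamma)$, and likewise for $y$. Therefore $m(\gamma)\ge m(\alpha)\ge m_0$.
\end{proof}

\begin{Proposition}\label{prop:surgery}
If $\gamma_1,\dots,\gamma_k$ are edge-disjoint nontrivial loops in $c\cup f^n(c)$, then $\sum_jm(\gamma_j)\le\ell_nm(c)$.
\end{Proposition}

\begin{proof}
Since the loops are edge-disjoint,
\[
\sum_jx(\gamma_j)\le\sum_jX(\gamma_j)\le x(c)+x(f^n(c))=(1+\lambda^n)\,x(c).
\]
In the same way $\sum_jy(\gamma_j)\le(1+\lambda^{-n})\,y(c)$. By the Cauchy--Schwarz inequality,
\[
\sum_jm(\gamma_j)\le\sqrt{(1+\lambda^n)(1+\lambda^{-n})}\;m(c)=\ell_nm(c).\qedhere
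\]
\end{proof}

This proves the Geometric Statement.

\section{Pairs of homologous curves}\label{sec:comb}

In this section $c\ne c'$ are oriented curves with $[c]=[c']$ in $H=H_1(S;\Z)$. A \emph{bigon} is a loop made of one arc of $c$ and one arc of $c'$ joining two distinct crossing points. The arcs may meet in their interiors. A bigon is always nontrivial, because two distinct geodesics of the hyperbolic plane meet at most once.

\subsection{Levels}
The cycle $c-c'$ is a boundary. So there is a locally constant function
\[
D\colon S\setminus(c\cup c')\to\Z
\]
that increases by $1$ when we cross $c$ from right to left, and decreases by $1$ when we cross $c'$ from right to left.

Around a crossing point, $D$ takes the values $k-1,k,k+1,k$ in cyclic order. We call $k$ the \emph{level} of the crossing. We label each edge of $c\cup c'$ by the average of the values of $D$ on its two sides. When either curve passes through a crossing of level $k$, the label changes from $k-\frac12$ to $k+\frac12$, or the reverse.

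\begin{Lemma}\label{lem:sign}
At each crossing, the label increases along both curves or decreases along both curves.
\end{Lemma}

\begin{proof}
Take oriented local coordinates $(u,v)$ in which $c$ is the positively oriented $u$-axis and $c'$ is the $v$-axis. If $c'$ points upwards, then $D=\mathbf 1_{v>0}+\mathbf 1_{u>0}$ up to a constant, and the label increases along both curves. If $c'$ points downwards, then $D=\mathbf 1_{v>0}-\mathbf 1_{u>0}$ up to a constant, and it decreases along both.
\end{proof}

We call the crossing \emph{ascending} or \emph{descending} accordingly. The label returns to its initial value after one turn. Hence, along each of the two curves, the crossings of a given level are alternately ascending and descending.

\subsection{Four loops}

\begin{Proposition}\label{prop:four}
If $i(c,c')\ge4$, then some four crossing points have the same cyclic order on $c$ and on $c'$, up to reversal.
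\end{Proposition}

\begin{proof}
There are two cases.

\medskip\noindent\textbf{Case 1. Some level has at least four crossings.}
Choose two ascending crossings $p,p'$ of this level, and let $Q$ be the set of descending crossings of the same level. By alternation, the two arcs of $c\setminus\{p,p'\}$ split $Q$ into two nonempty parts. The two arcs of $c'\setminus\{p,p'\}$ give a second such partition.

Some pair of points of $Q$ is separated by both partitions. Indeed, take $q,q'$ separated by the first. If the second does not separate them, take $q''$ in its other part. Then $q''$ is separated from $q$ and from $q'$ by the second partition, and from one of them by the first.

Call such a pair $q,q'$. The cyclic order is then $p,q,p',q'$ on both curves, up to reversal.

\medskip\noindent\textbf{Case 2. Every level that occurs has exactly two crossings.}
At least two levels occur. Since the label moves by steps of $1$, two consecutive levels $k$ and $k+1$ occur. Let $p$ and $q$ be the ascending and descending crossings of level $k$. Let $p'$ and $q'$ be those of level $k+1$.

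On either curve, the edges with label greater than $k$ form the oriented arc from $p$ to $q$. The edges with label greater than $k+1$ form the oriented arc from $p'$ to $q'$, which lies inside the former. So the cyclic order is $p,p',q',q$ on both curves.
\end{proof}

\begin{proof}[Proof of the Combinatorial Statement]
Assume $i(c,c')\ge4$. The four points of Proposition~\ref{prop:four} cut each curve into four arcs, and the same four pairs of endpoints occur on both curves. Joining the arcs with equal endpoints gives four edge-disjoint bigons.

Assume $i(c,c')=2$. The two crossings have the same level $k$. Each curve has an upper edge, labelled $k+\frac12$, and a lower edge, labelled $k-\frac12$. The two upper edges form a simple bigon $d_+$ that bounds $\{D=k+1\}$. The two lower edges form a simple bigon $d_-$ that bounds $\{D=k-1\}$. Both are essential and separating.
\end{proof}

\subsection{The Johnson kernel}\label{sec:johnson}
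We now prove the third item of the Homological Statement. Let $\omega\in\Lambda^2H$ be the symplectic class. We use Johnson's homomorphism~\cite{Jo}
\[
\tau\colon\I_g\to\Lambda^3H/(\omega\wedge H),
\]
which vanishes on $\K_g$. Suppose that two disjoint homologous nonseparating curves $a,b$ cobound a subsurface $R$ lying to the left of $b$. Then, up to a universal sign,
\[
\tau(T_aT_b^{-1})=\omega_R\wedge[b].
\]
Here $\omega_R=\sum u_i\wedge v_i$, for a symplectic basis $(u_i,v_i)$ of a complement of $[b]$ in $H_1(R)$.

\begin{proof}[Proof of the third item]
By the first item we may assume that $c$ is nonseparating. Put $c'=f(c)\neq c$. Since $\K_g$ is normal, it contains $T_cT_{c'}^{-1}=[T_c,f]$. We must exclude $i(c,c')=0$ and $i(c,c')=2$.

We use the following observation. Take a symplectic basis of $H$ that contains $[c]$, and any element $\omega\wedge w$ of $\omega\wedge H$. For every basis pair $(u,v)$ not containing $[c]$, the coefficient of $u\wedge v\wedge[c]$ in $\omega\wedge w$ is the same: it is the coefficient of $[c]$ in $w$.

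If $i(c,c')=0$, the two curves cut $S$ into subsurfaces $R$ and $R'$ of positive genus, and $\tau(T_cT_{c'}^{-1})=\pm\,\omega_R\wedge[c]$. The coefficient above is $\pm1$ for a pair in $R$ and $0$ for a pair in $R'$. So $\tau(T_cT_{c'}^{-1})\ne0$, a contradiction.

If $i(c,c')=2$, a regular neighbourhood of $c\cup c'$ is a four-holed sphere. Two of its boundary curves are $d_+$ and $d_-$. They bound disjoint subsurfaces of positive genus, with symplectic classes $\omega_+$ and $\omega_-$. A third boundary curve $e$ follows the upper edge of $c$ and the lower edge of $c'$, on the right of both. The triples $(c,e,d_-)$ and $(c',e,d_+)$ bound pairs of pants, which lie on the same side of $e$. Hence
\[
\tau(T_cT_{c'}^{-1})=\tau(T_cT_e^{-1})-\tau(T_{c'}T_e^{-1})=\pm(\omega_--\omega_+)\wedge[c].
\]
Both $1$ and $-1$ occur as coefficients, so this class is nonzero. This is again a contradiction.
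\end{proof}

\section{Constructing pseudo-Anosov maps in the Torelli group}\label{sec:examples}

We recall Thurston's construction~\cite[\S6]{Th}. Let $A=\bigcup a_j$ and $B=\bigcup b_k$ be multicurves that fill $S$, and let $N=(i(a_j,b_k))$. Then the product of multitwists $T_AT_B^{-1}$ is pseudo-Anosov, and $\lambda+\lambda^{-1}-2$ is the spectral radius of $NN^{t}$.

\subsection{Arrangements of circles}

\begin{Definition}
An \emph{arrangement} is a connected union $G$ of simple closed curves $C_1,\dots,C_n$ in the sphere, called circles, that meet transversally without triple points, and such that every face has at least three corners. A face is \emph{odd} if it has an odd number of corners. We write $k(G)$ for the number of odd faces, which is even. We write $\rho(G)$ for the spectral radius of the matrix $N$ with $N_{jl}=|C_j\cap C_l|$ for $j\ne l$ and $N_{jj}=0$.
\end{Definition}

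\begin{Proposition}\label{prop:arr}
If $G$ is an arrangement with $k(G)=2g+2$ and $g\ge2$, then $\I_g$ contains a pseudo-Anosov element with $\lambda+\lambda^{-1}=2+\rho(G)^2$.
\end{Proposition}

\begin{proof}
Let $S$ be the double cover of the sphere branched at one point in each odd face. It has genus $g$. Its deck involution $\iota$ is hyperelliptic, so it acts by $-\mathrm{Id}$ on homology.

Near any point of $G$, there are exactly two ways to colour the edges black and white so that the colours alternate around each crossing. These local colourings form a double cover of $G$, with monodromy $(-1)^j$ around a face with $j$ corners. The restriction of $S$ over $G$ has the same monodromies, so the two covers are isomorphic. The preimage of $G$ in $S$ therefore carries a global alternating colouring, and $\iota$ exchanges the colours.

Going straight through a crossing preserves the colour. So $C_j$ lifts to one black curve $a_j$ and one white curve $b_j=\iota(a_j)$. Curves of the same colour are disjoint. Each point of $C_j\cap C_l$ lifts to one point of $a_j\cap b_l$ and one point of $a_l\cap b_j$. Hence $|a_j\cap b_l|=N_{jl}$.

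Put $A=\bigcup a_j$ and $B=\bigcup b_j$. An even face of $G$ lifts to two discs with the same number of corners. An odd face lifts to one disc with twice as many. So all faces of $A\cup B$ are discs with at least four corners. The dual square tiling then has cone angles at least $2\pi$, and our curves are closed geodesics for it. They are thus essential and in minimal position, and they fill $S$.

Since $N$ is symmetric, Thurston's construction shows that $T_AT_B^{-1}$ is pseudo-Anosov with $\lambda+\lambda^{-1}=2+\rho(G)^2$. Finally, $T_B=\iota T_A\iota^{-1}$ and $T_A$ have the same action on homology, so $T_AT_B^{-1}\in\I_g$.
\end{proof}

\subsection{Genus three}
Let $O$ be the octahedral arrangement, formed by three mutually orthogonal great circles $C_1,C_2,C_3$. Its faces are eight triangles, so $g=3$. Any two circles meet twice, so $\rho(O)=4$. This proves the Existence Statement in genus $3$.

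\subsection{Higher genus}
We use two local moves.

A \emph{ring} is a small circle added around a crossing. It creates four triangles, and it adds one corner to each of the four faces at that crossing.

Let $\epsilon$ be an edge of a circle $C$, between faces $F$ and $F'$. The \emph{extension along $\epsilon$} adds a small circle $C'$ centred at the midpoint of $\epsilon$, and then a ring $C''$ around one of the two points of $C\cap C'$. It has the following properties.
\begin{itemize}
\item The circles $C,C',C''$ meet pairwise twice, and $C',C''$ meet no other circle.
\item There are six new faces, all triangles. Each of $F$ and $F'$ gains three corners. So the result is again an arrangement.
\item The number $k$ increases by $4$ if $F$ and $F'$ are both odd, and by $6$ if exactly one of them is odd.
\item Inside $C''$, the circle $C'$ has an edge between two triangles.
\end{itemize}
By the last property we can extend again along an edge of $C'$, and so on. Each of these further extensions raises the genus by $2$.

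For odd $g\ge5$, we start from $O$ and make $(g-3)/2$ successive extensions in this way.

For even $g\ge6$, we first add to $O$ a ring $C_0$ around a point of $C_1\cap C_2$. The result has eight triangles and four quadrilaterals, and each edge of $C_0$ lies between a triangle and a quadrilateral. Extending along such an edge gives $k=14$, that is, $g=6$. We then make $(g-6)/2$ further extensions as above.

\begin{Lemma}\label{lem:rho}
All these arrangements satisfy $\rho(G)\le4\mu$.
\end{Lemma}

\begin{proof}
Call two circles neighbours if they meet. Neighbours meet exactly twice. So it suffices to give each circle a positive weight $w$ such that the weights of its neighbours add up to at most $2\mu w$.

Give weight $1$ to the circles along which an extension was made. In the even case, give weight $\mu^{-2}$ to $C_3$. Give weight $\mu^{-1}$ to all other circles. We check the condition for each type.
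\begin{itemize}
\item A circle of weight $1$ has four neighbours, and at most two of them have weight $1$. The sum is at most $2+2\mu^{-1}=2\mu$.
\item In the even case, the neighbours of $C_1$ are $C_0,C_2,C_3$. The sum is $1+\mu^{-1}+\mu^{-2}=2=2\mu\cdot\mu^{-1}$. The same holds for $C_2$.
\item In the even case, the neighbours of $C_3$ are $C_1,C_2$. The sum is $2\mu^{-1}=2\mu\cdot\mu^{-2}$.
\item Every other circle has weight $\mu^{-1}$ and two neighbours. The sum is at most $2=2\mu\cdot\mu^{-1}$.\qedhere
\end{itemize}
\end{proof}

Proposition~\ref{prop:arr} and Lemma~\ref{lem:rho} complete the proof of the Existence Statement.

\appendix
\section{Reducible classes}

Theorem~A does not extend to all elements of $\K_g$ with positive entropy. For $g\ge4$, take two separating curves $a,b$ with $i(a,b)=2$. They fill a four-holed sphere, on which $T_aT_b^{-1}\in\K_g$ is pseudo-Anosov with expansion factor $3+2\sqrt2<7+4\sqrt3$. The step that fails is Lemma~\ref{lem:inf}: a surgery may produce boundary curves of this sphere, and for those $m=0$.

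\end{document}
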